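\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\renewcommand{\figurename}{Algorithm}

\title{Tight Bounds for Communication Efficient Selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the complexity of selecting the $k$-th smallest of $n$ objects that are spread over $p$ single-ported processors, $m=n/p$ on each, when a message of $\ell$ words takes time $\alpha+\beta\ell$. For all $n\ge p\ge2$ and $1\le\beta\le\alpha$, the optimal expected time of a comparison-based algorithm is
\[
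\Theta\!\left(m\min\Bigl(\beta,\ \log\log\frac{\log n}{\log m}\Bigr)
+\alpha\log p\,\Bigl(1+\frac{\log n}{\log(p\alpha/\beta)}\Bigr)\right).
\]
In particular, latency and communication volume can both be $\Oh(\log n)$, where the previous algorithm needed volume up to $\sqrt p\log_pn$. For locally sorted input and for bulk-parallel priority queues, we reduce the latency of exact selection from $\Oh(\log p\log kp)$ to $\Oh(\log kp)$.
\end{abstract}

\section{Introduction}

On a large distributed machine, sending a word costs much more than comparing two words, and starting a message costs more still. H\"ubschle-Schneider, Sanders and M\"uller~\cite{HSM15} therefore looked for selection algorithms in which every processing element (PE) communicates very little, ideally a polylogarithmic amount. Their Theorem~1 selects from arbitrarily distributed, unsorted input in expected time
\begin{equation}\label{eq:old}
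\Oh\bigl(m+\beta\min(\sqrt p\log_pn,\ m)+\alpha\log n\bigr),\qquad m=n/p .
\end{equation}
The volume term comes from a sample of size $\sqrt p$ that may lie on a single PE. For $m\le\sqrt p$ it is not sublinear in the local input size. Their algorithm for sorted input sends only short messages, but has latency $\log p\log kp$ unless $k$ is allowed to vary.

Here, we find the optimal running time for the whole range of parameters. Write
\[
\lambda=\log\log\frac{\log n}{\log m},\qquad
L(n,p)=\log p\,\Bigl(1+\frac{\log n}{\log(p\alpha/\beta)}\Bigr).
\]
We show that unsorted selection takes time $\Theta(m\min(\beta,\lambda)+\alpha L(n,p))$. Note that $L(n,p)=\Oh(\log n)$, and that $\lambda$ is constant when $m\ge p^{\varepsilon}$ for a fixed $\varepsilon>0$. For example, with $m=\alpha=\beta=\sqrt p$ the time drops from $\Oh(p)$ to $\Oh(\sqrt p\log p)$.

The algorithm is given in Section~\ref{s:selection}. Its core is a method for sorted input that gains one bit of precision per constant number of rounds, although a global sum takes $\log p$ rounds. Teams of doubly exponentially growing size work concurrently on coarser and finer versions of the input. Small teams narrow down the search quickly. Large teams check their results and supply them with finer data. Section~\ref{s:pq} applies this method to bulk-parallel priority queues.

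Section~\ref{s:lower} proves the two matching lower bounds. The first says that the PEs have to go through $\Omega(\log n/\log(p\alpha/\beta))$ successive global steps of $\log p$ rounds each, even if they choose their communication partners adaptively. The second says that the triple logarithm $\lambda$ is necessary. Linear local work and sublinear communication cannot always be had together.

Table~\ref{tbl:results} summarizes the results.

\begin{table}[ht]
\centering
\caption{Expected running times. The old bounds are from~\cite{HSM15}. The time for one local search tree operation is $\theta$.}\label{tbl:results}
\smallskip
\begin{tabular}{lcc}
\toprule
Problem & old, $\Oh(\cdot)$ & new\\
\midrule
Unsorted selection & $m+\beta\min(\sqrt p\log_pn,m)+\alpha\log n$ & $\Theta(m\min(\beta,\lambda)+\alpha L(n,p))$\\[3pt]
Sorted selection & $(\alpha\log p+\log k)\log kp$ & $\Oh((\alpha+\log\log p)\log kp)$\\[3pt]
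Exact \textsf{deleteMin}$^*$ & $(\alpha\log p+\theta)\log kp$ & $\Oh((\alpha+\theta)\log kp)$\\
\bottomrule
\end{tabular}
\end{table}

\section{Preliminaries}\label{s:prelim}

The input consists of $n$ distinct objects from a totally ordered set and a rank $k$. Every PE has to output the object of rank $k$, which we call the \emph{answer}. A local scan then identifies the $k$ smallest objects. Algorithms may be randomized but are always correct, and expected times refer to the worst input and rank. We write $a..b$ for $\{a,\dots,b\}$. In asymptotic bounds, $\log x$ means $\max(1,\log_2x)$.

We use the fully connected, single-ported, full-duplex model of~\cite{HSM15} with $p\ge2$ PEs. A word holds an object or an integer of $\Oh(\log np)$ bits. An instruction takes time $1$, and a message of $\ell$ words takes time $\alpha+\beta\ell$, where $1\le\beta\le\alpha$. Put $B=\alpha/\beta$. The PEs share a clock. A PE may start a transfer to any other PE, which need not expect it. The algorithm must ensure that no two transfers overlap at the same sender or at the same receiver.

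\paragraph{Collective communication.}
In a \emph{round}, every PE sends and receives at most one message of $\Oh(1)$ words. A round takes time $\Oh(\alpha)$. Broadcasts, reductions and prefix sums of $\Oh(1)$ words need $\Oh(\log p)$ rounds. So does sorting $\Oh(\sqrt p)$ objects, at most one per PE, by comparing all pairs~\cite{ABSS15}.

\paragraph{Compaction.}
Suppose that $q$ of the PEs have been numbered $1..q$, say by a prefix sum. They can act as a machine with $q$ PEs at constant slowdown: number $i$ registers its address with PE~$i$, which then forwards all messages meant for number $i$.

\paragraph{Chernoff bound.}
If $Z$ is a sum of independent indicator variables, $\E Z\le\mu$ and $0<d\le\mu$, then
\begin{equation}\label{eq:chernoff}
\Prob[\,|Z-\E Z|>d\,]\le2e^{-d^2/(3\mu)} .
\end{equation}

\paragraph{Floyd--Rivest phases \cite{FR75,San98}.}
Suppose that the answer has rank $k$ among $N$ remaining \emph{candidates}. A \emph{phase with parameter $s\le N$} samples each candidate independently with probability $s/N$. Its pivots $a,b$ are the samples of ranks $\lfloor ks/N-s^{2/3}\rfloor$ and $\lceil ks/N+s^{2/3}\rceil$, or $\mp\infty$ if these ranks are out of range. The phase \emph{succeeds} if there are at most $2s$ samples and $(a,b]$ contains the answer and at most $Ns^{-1/4}$ candidates. This is checked by reductions. After a success we keep only the candidates in $(a,b]$ and adjust $k$. Otherwise we repeat the phase.

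The number of samples among the $r$ smallest candidates has mean $rs/N$ and variance at most $s$. Chebyshev's inequality, applied for $r=k-1$, $k$, $k\pm\lceil3Ns^{-1/3}\rceil$ and $N$, shows that the success probability is at least $3/4$ once $s$ exceeds a constant. As in~\cite{HSM15}, geometric skip values let a PE draw each sample in constant time.

\section{More Related Work}\label{s:related}

\paragraph{Selection.}
The closest work is~\cite{HSM15}, which builds on Sanders' algorithm for randomly distributed input~\cite{San98} and on the sorted selection algorithm in~\cite{ABSS15}. The later overview in~\cite{HS19} still has the $\sqrt p$ volume term for unsorted input, and for general sorted input either squared logarithmic latency or volume linear in $k$. I know of no later improvement in this model.\footnote{The summary table of~\cite{HSM15} lists $\alpha\log p$ in place of the term $\alpha\log n$ in~\eqref{eq:old}. By Theorem~\ref{thm:latency} with constant $p$, $\beta=n$ and $\alpha=n\log n$, that variant cannot hold for all $n$.}

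For one object per PE, $\Oh(\log p)$ rounds are known to suffice, both by gossiping~\cite{HMS18} and by simulating sorting networks~\cite{BF15}. In that case no PE can hold many candidates, which is our main difficulty. Kuhn, Locher and Wattenhofer~\cite{KLW07} select in $\Oh(D\log_Dn)$ rounds on networks of diameter $D$. On a binary tree of PEs their approach needs $\Oh(\log p\log n/\log\log p)$ rounds. Results for the congested clique~\cite{Now16} and for the blackboard model~\cite{CD20} allow a PE to receive $p$ words per round, or count only total communication.

\paragraph{Sampling.}
Selection from regularly spaced samples of sorted lists is classical~\cite{FJ82}. Thinning a sorted list with a random offset is a standard step in quantile summaries~\cite{ACH13}. Running all levels of a hierarchy concurrently on successively finer samples is in the spirit of Cole's merge sort~\cite{Cole88}.

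\paragraph{Lower bounds.}
Kuhn et al.~\cite{KLW07} prove a two-party round lower bound and derive $\Omega(D\log_Dn)$ from it by placing the parties far apart. This gives no $\log p$ factor on a complete network. We borrow their idea of nested instances, which also appears in~\cite{BLP15}. To obtain the factor $\log p$, we use the polynomial degree method of Dietzfelbinger, Kuty\l owski and Reischuk~\cite{DKR94}, which has been applied to message passing in~\cite{GKSSV24}. Our bound on local work rests on a trade-off between preprocessing and search time of the kind found by Borodin et al.~\cite{BGLY81}.

\section{Selection}\label{s:selection}

We first reduce unsorted input to sorted input. We then reduce sorted input to the case of $\Oh(p^2)$ objects, which is solved in Section~\ref{ss:pipeline}.

\subsection{Unsorted Input}

\begin{theorem}\label{thm:main}
Let $n=mp$ objects be distributed so that every PE holds $\Oh(m)$ of them. The object of rank $k$ can be found in expected time
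\[
\Oh\bigl(m\min(\beta,\lambda)+\alpha L(n,p)\bigr).
\]
For all $m\ge1$, $p\ge2$ and $1\le\beta\le\alpha$, this is optimal up to a constant factor among comparison-based algorithms.
\end{theorem}

\begin{proof}
Optimality follows from Theorems~\ref{thm:latency} and~\ref{thm:work}. We first achieve time $\Oh(m\lambda+\alpha L(n,p))$, in two stages. Let $N$ be the current number of candidates and let $N_0$ be a large constant.

The first stage lasts while $N>\max(m^4,N_0)$. It takes place only if $n>m^4$, and then $\log n=\Oh(\log p)$. It uses phases with $s=N^{1/4}$. A PE has $\Oh(N^{-1/2})$ samples in expectation, so the probability that some PE has two is $\Oh(N^{-1/4})$. We treat this event as a further reason to repeat the phase. The number of PEs with candidates is at most $N$ and at least $\Omega(N/m)=\Omega(N^{3/4})$. We run the phase on these PEs only, renumbering them after each success. They can sort the sample and do all reductions in $\Oh(\log N)$ rounds. A success reduces $N$ to at most $N^{15/16}$. Hence the stage takes $\Oh(\log n)$ rounds in expectation, and at most $R=\Oh(\log\frac{\log n}{\log m})$ successes are needed.

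To bound the local work, every PE initially splits its objects into $R$ ordered buckets of size $\Oh(1+m/R)$. Recursive linear-time selection~\cite{BFPRT73} does this in time $\Oh(m\log R+R)$. In a phase, the PE locates the two pivots by binary search over the bucket boundaries and partitions only the buckets that contain them. Its candidates thus remain contiguous in memory. A phase takes local time $\Oh(\log R+m/R)$. Since $\log R=\Oh(\lambda)$ and $R\log R=\Oh(\log n)$, the stage takes expected time $\Oh(m\lambda+\alpha\log p)$.

In the second stage, if $m$ is below a constant, we gather the $\Oh(1)$ candidates. Otherwise $N\le m^4$, and we use phases with $s=\sqrt m$. Sampling, sorting the local samples and partitioning take time $\Oh(m)$. The $q\le\min(p,2\sqrt m)$ PEs that hold samples find the pivots using Theorem~\ref{thm:sorted}. Since $L$ is monotone in both arguments, this takes expected time
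\[
\Oh\bigl((\alpha+\log\log q)L(2\sqrt m,q)\bigr)=\Oh\bigl(\alpha L(n,p)+\log^2m\bigr).
\]
Each success divides $N$ by at least $m^{1/8}$. After $\Oh(1)$ successes we have $N\le\sqrt m$, and one more call of Theorem~\ref{thm:sorted} finds the answer.

It remains to achieve time $\Oh(\beta m+\alpha\log p)$ when $\beta<\lambda$. Then $\lambda>1$, which forces $n\le p^2$, and the bound follows from~\eqref{eq:old}. We recall the argument. Constantly many successful phases with $s=\sqrt p$ leave at most $\sqrt p$ candidates. To sort a sample, or these last candidates, a prefix sum assigns each PE a range of PEs, one for each of its $\Oh(m)$ objects to be sorted. It sends these objects to the first PE of the range, which scatters them by recursive halving. This takes time $\Oh(\beta m+\alpha\log p)$, after which all pairs can be compared.
\end{proof}

\subsection{Locally Sorted Input}\label{ss:sorted}

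\begin{theorem}\label{thm:sorted}
Let the PEs hold sorted arrays of arbitrary lengths, with $n$ objects in total. The object of rank $k$ can be found in expected time $\Oh((\alpha+\log\log p)L(n,p))$. Here $n$ may be replaced by $\min(n,kp)$, so the time is $\Oh((\alpha+\log\log p)\log kp)$.
\end{theorem}

\begin{proof}
Only the first $k$ objects of each array are candidates. Put $Q=\max(25p^2,\lceil B\rceil)$. We can select from sorted arrays of total size at most $Q$ in expected time $\Oh((\alpha+\log\log p)\log p)$. If $Q=25p^2$, this is Lemma~\ref{lem:core}. Otherwise we gather the objects along a binomial tree, where each of the $\Oh(\log p)$ steps takes time $\Oh(\alpha+\beta Q)=\Oh(\alpha)$, and select sequentially.

While there are $N>Q$ candidates, put $g=\lceil N/Q\rceil$ and let the sample consist of every $g$-th candidate of each PE. It has size at most $Q$ and need not be copied. A sample of rank $r$ has rank between $gr$ and $gr+p(g-1)$ among the candidates. Select the samples $a$ and $b$ of ranks $\lfloor k/g\rfloor-p$ and $\lceil k/g\rceil$, with $\mp\infty$ for ranks out of range. The answer lies in $(a,b]$, and this interval contains at most $p+1$ samples.

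Each PE locates $a$ and $b$ among its samples in time $\Oh(\log Q)=\Oh(\log p+\alpha)$. It discards all candidates up to its last sample $\le a$, and all candidates from its first sample $>b$ onwards. A reduction adjusts $k$. At most $(2p+1)g\le5pN/Q\le N/\sqrt Q$ candidates remain. As $\log Q=\Theta(\log pB)$, we need $\Oh(1+\log n/\log pB)$ selections in total.
\end{proof}

If we always take $Q=25p^2$, all messages have constant size and the expected number of rounds is $\Oh(\log p+\log n)$. With this choice, the two-stage algorithm of Theorem~\ref{thm:main} has expected latency and volume $\Oh(\log n)$.

\subsection{Pipelined Thinning}\label{ss:pipeline}

\begin{lemma}\label{lem:core}
Let the PEs hold sorted arrays with at most $25p^2$ objects in total. The object of rank $k$ can be found in expected time $\Oh((\alpha+\log\log p)\log p)$, using $\Oh(\log p)$ rounds in expectation.
\end{lemma}

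The idea is as follows. Suppose that we know a short interval around the answer. If we thin out the objects in it at random, few PEs retain any object, and these PEs can communicate quickly. The thinned set is accurate enough to shrink the interval for a while. By the time its accuracy is used up, a finer set must be ready. We therefore prepare that set concurrently, starting from an older and larger interval, and we do so on all scales at once.

\paragraph{Virtual input.}
Let $A_j=2^{2^j}$, and let $J\ge0$ be minimal with $A_J\ge p$. Replace each object by $4A_J$ consecutive copies. Give PE~1 a further $4A_J^{13}$ dummy objects below all others, and as many above all others. None of this is stored. A virtual object is named by an input object and a copy number, or by a dummy number. From now on, objects are virtual.

Let $G(x)$ be the number of objects $\le x$, minus the rank of copy number $2A_J$ of the answer. Every object $x$ with $|G(x)|<2A_J$ is a copy of the answer. At most $100A_J^3\le A_J^{10}$ objects are not dummies. Hence for $A_J^{10}\le w\le A_J^{13}$, the objects with $G=-w$ and $G=w$ are dummies, and they can be computed from $k$ and the input size.

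\paragraph{Sketches.}
A \emph{sketch} $P=(S,g,c)$ consists of a set $S$ of objects, a weight $g$ that is a power of two, and an integer $c$. On every PE, the positions of the objects in $S$ form an arithmetic progression. The PEs with objects in $S$ are the \emph{members} of $P$. The sketch represents the function
\[
G_P(x)=c+g\,|\{e\in S: e\le x\}| .
\]
The \emph{full sketch} contains all objects, has weight $1$, and represents $G$.

\paragraph{Jobs.}
There is a job $(j,t)$ for every \emph{level} $j\in0..J$ and every multiple $t$ of $2^j$ with $2^{J+1}-2^{j+1}\le t\le12\cdot2^J$. Its \emph{scale} is
\[
w=A_J^{12}A_j2^{-t},
\]
a power of two between $2$ and $A_J^{13}$. A job may depend on two other jobs. In both cases, existence and scale follow directly from the definitions.
\begin{itemize}
\item If $j<J$, its \emph{parent} is the job $(j+1,t')$ with $t'\in\{t-2\cdot2^j,\ t-3\cdot2^j\}$. The parent has scale $A_j^3w$ or $A_j^4w$.
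\item If $j\ge1$ and $t\ge2^{J+1}$, its \emph{advisor} is the job $(j-1,t-2^{j-1})$. The advisor has scale $w$.
\end{itemize}
The input $P=(S,g,c)$ of a job is the sketch produced by its parent, or the full sketch if $j=J$. A pair of objects $(a,b)$ \emph{fits} the job if
\[
|G_P(a)+w|\le\eta_jw\quad\text{and}\quad|G_P(b)-w|\le\eta_jw,\qquad\text{where }\eta_j=\tfrac12-A_j^{-2}.
\]
Algorithm~\ref{alg:job} describes a job. Since $A_{j+1}=A_j^2$, every input on level $j$ satisfies
\begin{equation}\label{eq:size}
|S|\le4A_j^{24}\quad\text{and}\quad g\le\max(1,wA_j^{-20}).
\end{equation}
In particular, $g$ divides the new weight $g'$.

\begin{figure}[ht]
\hrule\smallskip
\begin{enumerate}\itemsep2pt
\item \textbf{Propose.} If $t<2^{J+1}$, propose the dummies with $G=-w$ and $G=w$. Otherwise propose the window of the advisor, if there is an advisor and it has a window.
\item \textbf{Check.} If the proposal fits, it becomes the \emph{window} $(a,b)$ of this job.
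\item \textbf{Repair.} If there is no fitting proposal, collect all of $S$ on one PE and choose a fitting pair from $S$ as the window. If none exists, the job has no window.
\item \textbf{Thin.} Put $g'=\max(1,wA_j^{-12})$ and $f=g'/g$. For each member, draw a fresh uniform offset $o\in1..f$. Of the member's objects in $S\cap(a,b]$, keep those numbered $o,o+f,o+2f,\dots$ Let $S'$ be the set of objects kept.
\item \textbf{Output.} Produce the sketch $(S',g',G_P(a))$. If the job has no window or $|S'|>4A_j^{12}$, produce $(\emptyset,g',0)$ instead.
\end{enumerate}
\hrule
\caption{Job $(j,t)$ with scale $w$ and input $P=(S,g,c)$.}\label{alg:job}
\end{figure}

The final job $(J,12\cdot2^J)$ has the full sketch as input and scale $A_J$. It therefore always obtains a window $(a,b)$, and $|G(a)|\le\frac32A_J$. Thus $a$ is a copy of the answer, whatever happens in the other jobs. It remains to show that repairs are rare and that the jobs can be scheduled efficiently.

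Consider the thinning step of a job with a window. Let $Z_x$ be the number of kept objects $\le x$. A member with $r$ objects $\le x$ in $S\cap(a,b]$ keeps $\lfloor r/f\rfloor$ of them or one more, and $r/f$ in expectation. So $Z_x$ is a sum of independent indicators, some of them constant, and
\begin{equation}\label{eq:unbiased}
G_P(a)+g'\,\E Z_x=G_P\bigl(\min(\max(x,a),b)\bigr).
\end{equation}
As the window fits, $\E Z_x\le3w/g'\le3A_j^{12}$. Call the job \emph{unlucky} if $|Z_x-\E Z_x|>A_j^7$ for some $x$. By~\eqref{eq:chernoff}, \eqref{eq:size} and a union bound over $x\in S$, this has probability at most
\[
\delta_j=8A_j^{24}e^{-A_j^2/9},
\]
for any input and window. If the job is not unlucky, then $|S'|\le4A_j^{12}$, and the function represented by its output differs from~\eqref{eq:unbiased} by at most $wA_j^{-5}$ everywhere. (For $g'=1$ the difference is zero.)

A job is \emph{sound} if none of its proper ancestors under the parent relation is unlucky. Write $[y]_r=\max(-r,\min(r,y))$.

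\begin{lemma}\label{lem:sound}
A sound job on level $j$ with scale $w$ has a window, and its input $P$ satisfies
\[
\bigl|[G_P(x)]_{4w}-[G(x)]_{4w}\bigr|\le2wA_j^{-6}\qquad\text{for all }x,\text{ including }x=-\infty.
\]
\end{lemma}

\begin{proof}
The inequality implies that there is a window. Indeed, $G$ rises from at most $-4w$ to at least $4w$, so $G_P$ rises from at most $-3w$ to at least $3w$, in steps of $g$. By~\eqref{eq:size}, either $g=1$ or $g\le\eta_jw$. In both cases $S$ contains a fitting pair.

We prove the inequality by downward induction on $j$. It is trivial for $j=J$. For $j<J$, the parent is sound and not unlucky. Let $P^*$ be its input, $(a,b)$ its window and $w^*$ its scale, so that $8w\le w^*\le A_j^4w$. We have $G_{P^*}(a)\le-w^*/2\le-4w$ and likewise $G_{P^*}(b)\ge4w$. Hence restricting the argument to $[a,b]$ as in~\eqref{eq:unbiased} does not change $[G_{P^*}]_{4w}$. Truncation does not increase differences. The inherited error and the thinning error therefore add up to at most
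\[
2w^*A_{j+1}^{-6}+w^*A_{j+1}^{-5}\le2w^*A_j^{-10}\le2wA_j^{-6}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:repair}
A job on level $j\ge1$ needs a repair with probability at most $2\sum_{i\ge j}\delta_i$.
\end{lemma}

\begin{proof}
Except with this probability, the job is sound, and so is its advisor if it has one. We show that the proposal then fits. For the dummy pair, this follows from Lemma~\ref{lem:sound} and $2A_j^{-6}\le\eta_j$. Otherwise the advisor has a window $(a,b)$, and it has the same scale $w$. Apply Lemma~\ref{lem:sound} to the advisor and then to the job. All values involved have magnitude below $2w$, so the truncation has no effect, and
\[
|G_P(a)+w|\le\bigl(\eta_{j-1}+4A_{j-1}^{-6}\bigr)w\le\eta_jw .
\]
The last step uses $\eta_j-\eta_{j-1}=A_{j-1}^{-2}-A_{j-1}^{-4}$ and $A_{j-1}\ge2$. The same holds for $b$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:core}]
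Level $j$ gets a \emph{team} of $q_j=\min(p,4A_j^{24})$ virtual processors called \emph{helpers}, the first of which is its leader. Since $A_{J-1}<p$ when $J\ge1$, only $\Oh(1)$ levels have $q_j=p$. The other team sizes grow at least geometrically. So there are $\Oh(p)$ helpers, and each PE hosts $\Oh(1)$ of them. A team executes its jobs in order. It starts a job once the parent and the advisor have delivered their results. There is no other synchronization between teams.

Every member of the input sketch is represented by its own helper, which stores the member's address and progression. For the check, the leader broadcasts the proposal and the helpers pass it to their members along with the progressions. Each member finds the two local ranks by binary search, in $\Oh(2^j)$ steps by~\eqref{eq:size}. Reductions then give $G_P(a)$ and $G_P(b)$. In a repair, the leader fetches the objects one at a time and sorts them, and the local ranks are computed again. Thinning is arithmetic on the progressions, done by the helpers. A prefix sum numbers the members of the output, of which there are at most $q_{j-1}$. The data of member $i$ goes to helper $i$ of team $j-1$. The leader sends $g'$ and the new constant down one level, and the window up one level.

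We avoid overlapping transfers as follows. Team $j$ exchanges messages with its members only in rounds whose number is $2^j$ modulo $2^{j+1}$. These sets of rounds are disjoint for different levels, and a team waits $\Oh(2^j)$ rounds for its turn. Every round is split into $\Oh(1)$ subrounds, one for each kind of message (within a team, up, down, to a member, from a member) and each pair of hosting slots of sender and receiver. In each round, a PE also performs one step of its pending binary search on every level. A round thus takes time $\Oh(\alpha+J)=\Oh(\alpha+\log\log p)$.

As $\log q_j=\Oh(2^j)$, a job takes $\Oh(2^j)$ rounds, plus $A_j^{\Oh(1)}$ rounds if it needs a repair. Associate the interval $[t,t+2^j)$ with job $(j,t)$. The intervals of its parent, its advisor and the previous job of its team end no later than $t$. Along any chain of dependencies, the intervals are therefore disjoint subsets of $[0,13\cdot2^J)$. So all jobs finish within $\Oh(2^J)$ rounds plus the total duration of all repairs.

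By Lemma~\ref{lem:repair}, the expected repair time of a job on level $j\ge1$ is at most $A_j^{\Oh(1)}\sum_{i\ge j}\delta_i$. This is bounded by an absolute constant. On level $0$, a repair takes $\Oh(1)$ rounds anyway. There are $\Oh(2^J)=\Oh(\log p)$ jobs, so the expected number of rounds is $\Oh(\log p)$. Finally, the answer is broadcast.
\end{proof}

\section{Bulk Parallel Priority Queues}\label{s:pq}

In the queue of~\cite{HSM15}, each PE keeps its elements in a search tree with subtree sizes, and insertions are local. Operation \textsf{deleteMin}$^*$ removes the $k$ globally smallest elements. Let $\theta$ bound the time for a select, rank or split operation among the $k$ smallest elements of a local tree. Balanced trees give $\theta=\Oh(\log n)$, and \cite{HSM15} describes a variant with $\theta=\Oh(\log k)$.

\begin{corollary}
Operation \textsf{deleteMin}$^*$ with exact batch size $k$ can be implemented in expected time $\Oh((\alpha+\theta)\log kp)$.
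\end{corollary}

\begin{proof}
Run the algorithm of Theorem~\ref{thm:sorted} with $Q=25p^2$ on the $k$ smallest elements of each tree. Replace every array access by a select operation, and every binary search by one rank operation that is executed immediately. A PE serves only one level per round, so a round takes time $\Oh(\alpha+\theta)$. The expected number of rounds is $\Oh(\log kp)$. Finally, each PE splits its tree at the answer.
\end{proof}

\section{Lower Bounds}\label{s:lower}

An algorithm is \emph{comparison-based} if a PE can only store, send, output and compare the objects that it holds. A comparison takes at least one time unit. A message with $\ell$ objects takes time at least $\alpha+\beta\ell$, and objects leave the sender at intervals of at least $\beta$. For the lower bounds, all other computation and all other message contents may be free. The PEs may also draw conclusions from timing and from silence.

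Both proofs use a random input with exactly $m$ objects per PE. We may therefore fix the random bits of the algorithm and bound its average running time.

\subsection{Latency}

\begin{theorem}\label{thm:latency}
Comparison-based selection needs expected time $\Omega(\alpha L(n,p))$, even if the input is locally sorted.
\end{theorem}

Put $h=\lceil\log_2p\rceil$. The \emph{view} of a PE at time $t$ consists of its input and of the messages it has received before $t$, with their senders and arrival times. It determines all transfers that the PE starts before $t$.

\begin{lemma}\label{lem:degree}
Let $U_1,\dots,U_p$ be independent uniform elements of a finite abelian group, and let the input of PE~$i$ be a function of $U_i$. Suppose that the transfers started before time $\tau$, including their contents, do not depend on the $U_i$. Then the view of each single PE at time $\tau+h\alpha$ is independent of $\sum_iU_i$.
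\end{lemma}

\begin{proof}
A function of $U_1,\dots,U_p$ has \emph{degree} at most $d$ if it is a sum of real functions that each depend on at most $d$ of the $U_i$. We claim that for $j\ge1$, every real function of one PE's view at time $\tau+j\alpha$ has degree at most $2^{j-1}$. For $j=1$, all messages received were started before $\tau$, so the view of PE~$i$ depends only on $U_i$.

Now let $t=\tau+j\alpha$, and let $V$ be the view of a PE at time $t$. During $[t,t+\alpha)$ the PE receives at most one message, and that message was started before $t$. For a possible message $\mu$, including sender and arrival time, let $\chi_\mu$ indicate that $\mu$ is received. This is a function of the sender's view at time $t$. Any function $F$ of the new view can be written as
\[
F(V,\text{none})+\sum_\mu\chi_\mu\cdot\bigl(F(V,\mu)-F(V,\text{none})\bigr),
\]
which has degree at most $2\cdot2^{j-1}$. This proves the claim.

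Since $2^{h-1}<p$, every function of the view at time $\tau+h\alpha$ is a sum of terms that each omit some $U_i$. Every such term is independent of $\sum_iU_i$. So conditioning on the sum does not change the expectation of any function of the view.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:latency}]
The number of PEs holding the answer at most doubles in time $\alpha$, so time $h\alpha$ is always needed. Put $D=1+\lceil phB\rceil$, and let $r\ge0$ be maximal with $(2pD)^r\le m$. We have $\log(2pD)=\Oh(\log pB)$, and thus $(r+1)h=\Omega(L(n,p))$.

\emph{The input.} Take a tree of depth $r$ in which the children of each inner node are numbered $0..3pD-1$. For every inner node $v$ and every PE~$i$, draw an independent uniform \emph{shift} $u_{v,i}\in0..D-1$. Every PE \emph{owns} the root. If PE~$i$ owns $v$, it also owns the $2pD$ consecutive children of $v$ that start with number $pu_{v,i}$. For each leaf $x$ that it owns, PE~$i$ holds the object $(x,i)$. Objects are ordered by leaf from left to right, and then by PE. Each PE stores its $(2pD)^r$ objects in sorted order, padded to $m$ with larger objects.

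The \emph{target child} of $v$ is the child with number
\[
c(v)=pD+\sum_iu_{v,i}\ \in\ pD..2pD-1 .
\]
Every PE that owns $v$ also owns this child. Following target children from the root gives nodes $v_0,\dots,v_r$ that are owned by all PEs. At $v_s$, the PEs together own $\sum_i(c(v_s)-pu_{v_s,i})=p^2D$ children to the left of the target child, counted with multiplicity. This number does not depend on the shifts. So the object $(v_r,1)$ has a fixed rank, which we take as $k$. Let $K_s$ be the set of input objects whose leaf lies in the subtree of $v_s$.

\emph{Progress.} Suppose that the average running time is $T/2$. Drop all transfers that would end after time $T$. Each PE then sends at most $T/\beta$ objects. Let $\sigma(\tau)$ be the number of sets among $K_0\supseteq\dots\supseteq K_r$ from which some object occurs in a transfer started before $\tau$. With probability at least $1/2$ the algorithm finishes by time $T$. In that case the answer has been sent, so $\E\sigma(T)\ge(r+1)/2$.

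Let $Y$ count the objects in transfers started during $[\tau,\tau+h\alpha)$. We claim that
\begin{equation}\label{eq:progress}
\E[\sigma(\tau+h\alpha)-\sigma(\tau)]\le1+\frac{\E Y}{D-1}.
\end{equation}
Fix a node $v$ of depth $s\le r$ and all shifts outside its subtree, in such a way that $v=v_s$. The objects of $K_s$ occupy fixed positions in the local arrays. Until one of them is sent, they are compared only by their owners, with outcomes that do not depend on the remaining shifts. Hence the fixed shifts determine whether $\sigma(\tau)=s$. If it is, they also determine all transfers started before $\tau$. The choices of $v$ and of the outside shifts with $\sigma(\tau)=s$, over all $s\le r$, partition the event $\sigma(\tau)\le r$. Outside this event $\sigma$ cannot grow. So it suffices to prove~\eqref{eq:progress} conditioned on one such choice.

Let $U_i$ be the vector of the shifts of PE~$i$ in the subtree of $v$, read modulo $D$. These vectors are still independent and uniform, and Lemma~\ref{lem:degree} applies. The list of objects that any one PE sends during the interval is therefore independent of the uniform vector $\Sigma=\sum_iU_i$. A given object belongs to $K_{s+\ell}$ only if $\ell$ specific coordinates of $\Sigma$ take specific values, because $c(v')\equiv\sum_iu_{v',i}\pmod D$ for every node $v'$. So the expected number of sent objects in $K_{s+\ell}$ is at most $D^{-\ell}\E Y$. Summing over $\ell\ge1$, and adding $1$ for $K_s$, gives~\eqref{eq:progress}.

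Now sum~\eqref{eq:progress} over $\lceil T/(h\alpha)\rceil$ consecutive intervals. Using $D-1\ge ph\alpha/\beta$, we get
\[
\frac{r+1}2\le\Bigl\lceil\frac T{h\alpha}\Bigr\rceil+\frac{pT}{\beta(D-1)}\le1+\frac{2T}{h\alpha}.
\]
Together with $T\ge h\alpha$, this yields $T=\Omega((r+1)h\alpha)$.
\end{proof}

\subsection{Local Work}

\begin{theorem}\label{thm:work}
Comparison-based selection from unsorted input needs expected time $\Omega(m\min(\beta,\lambda))$.
\end{theorem}

The idea is to force $R$ successive searches on different groups of PEs. The result of each search determines which group has to search next, and for what. Within time $Cm$, a group can speed up its search only by a factor $2^{\Oh(C)}$, so $C$ has to be $\Omega(\log R)$.

Selection needs $n-1$ comparisons, and hence time $\Omega(m)$. We may thus assume that $\min(\beta,\lambda)$ exceeds any fixed constant. We may also assume $m\ge\sqrt{\log_2n}$, since otherwise $m\lambda=\Oh(\log p)$ and Theorem~\ref{thm:latency} applies. Put
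\[
R=\lfloor\log_6\log_mn\rfloor,\quad
C=\Bigl\lfloor\min\Bigl(\frac\beta{100},\frac{\log_2R}{400}\Bigr)\Bigr\rfloor,\quad
D=2^{200C},\quad T=Cm,\quad\Delta=\Bigl\lfloor\frac m{24D}\Bigr\rfloor .
\]
Then $C=\Theta(\min(\beta,\lambda))$, $D\le\sqrt R$ and $m\ge2^R$. Below, $o(1)$ refers to $R\to\infty$.

\paragraph{The input.}
We build a tree of height $R$. A leaf consists of $m$ objects in a fixed order, on a PE of their own. Consider an inner node whose children contain $N$ objects each, and put $M=N^4$. The node has $DM$ children, and $M$ additional \emph{noise objects} that occupy $M/m$ PEs of their own. It thus contains $DMN+M\le N^6$ objects, a multiple of $m$. The root contains at most $m^{6^R}\le n$ objects. Any remaining PEs get larger objects.

Each noise object independently receives a uniform \emph{label} in $1..D$ and a fair \emph{coin} in $\{0,1\}$. In increasing order, a node consists of \emph{sections} $1,\dots,D$. Section $z$ consists of the node's noise objects with label $z$ and coin $0$, then the contents of $M$ children one after another, and then its noise objects with label $z$ and coin $1$. Remaining ties are broken by a fixed numbering. The rank $k$ is uniform among the ranks in the root.

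A noise object is \emph{exposed} once it has left its PE or has been compared with another object of its own section. The outcome of any comparison depends only on labels and on the coins of objects that are exposed after it. So, given $k$ and the labels, one can follow the execution by looking at a coin only when its object becomes exposed.

\begin{lemma}\label{lem:exposed}
With probability $1-o(1)$, the following holds for every inner node and its value of $M$.
\begin{enumerate}\itemsep0pt
\item[(i)] Each section has at least $M/(2D)$ of the node's noise objects.
\item[(ii)] At most $M/10$ of the node's noise objects are exposed by time $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are at most $n$ nodes, and $M\ge m^4\ge(\log_2n)^2$. Property~(i) follows from~\eqref{eq:chernoff} and a union bound. For~(ii), fix a node $v$, the rank $k$, all coins, and all labels except those of the noise objects of $v$. Record the following in chronological order up to time $T$. For each comparison made by one of the $M/m$ PEs of these noise objects, record its outcome and whether both objects lie in the same section of $v$. For each noise object of $v$ that leaves its PE, record its label.

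The record determines the execution, since comparisons on other PEs involve only known labels. It also determines which noise objects of $v$ are exposed. It has at most $CM$ entries of the first kind and at most $(M/m)T/\beta\le M/100$ of the second. So there are at most $4^{CM}D^{M/100}=D^{M/50}$ possible records.

For every exposed noise object of $v$, the record either fixes its label or equates it with the label of another exposed noise object of $v$. A record with $e$ exposed objects is thus consistent with at most $D^{M-e/2}$ of the $D^M$ label vectors. Hence (ii) fails at $v$ with probability at most $D^{M/50-M/20}\le2^{-M}$. A union bound finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:work}]
We introduce an \emph{observer} who knows the labels, which we assume to satisfy~(i). The observer descends from the root towards the answer, maintains a time $\tau$ that is initially $0$, and may give up. On arrival at a node $v$, the following invariant holds.
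\begin{itemize}\itemsep0pt
\item The observer knows the execution before $\tau$ and the coins of all objects exposed before $\tau$.
\item Given the observer's knowledge, the answer lies in $v$ and its rank within $v$ is uniform. The unexposed coins in the subtree of $v$ are fair, mutually independent, and independent of $k$ and the coins outside this subtree.
\end{itemize}
This is true at the root. At an inner node $v$ with parameters $N$ and $M$, the observer first learns the section that contains the answer. Suppose that $M'$ noise objects of $v$ lie in this section, and that $X$ of them have coin $0$. The rank $k'$ of the answer within the section is uniform in $1..MN+M'$ and independent of $X$. Put $Y=k'-X$. If $Y\in1..MN$, the answer is the $Y$-th object in the children of the section. This fails with probability $M'/(MN+M')\le1/N$, and in that case the observer will give up at the end of the step.

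Call a section \emph{rich} if at least $M/(4D)$ of the noise objects of $v$ in it are unexposed at time $\tau$. If the section of the answer is not rich, the observer learns the child containing the answer and leaves $\tau$ unchanged. Since $Y$ is uniform given $Y\in1..MN$, the rank within the child is uniform.

If the section is rich, the observer learns $k$ and all coins outside the subtree of $v$, and hence $k'$. It then follows the execution for $\Delta$ time units, looking at coins as they become exposed, and increases $\tau$ by $\Delta$. During this time a PE exposes at most $3\Delta$ of its own objects. So at most $3\Delta M/m\le M/(8D)$ noise objects of $v$ become exposed, and at least $M/(8D)$ remain unexposed in the section. The conditional distribution $\pi$ of $Y$ is now that of a constant minus a sum of at least $M/(8D)$ fair coins. It is unimodal, with $\max\pi\le\sqrt{8D/M}$.

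A referee who sees $Y$ lets the observer continue with probability $\min_y\pi(y)/\pi(Y)$, where $y$ ranges over the $N$ positions in the child containing the answer. The referee then names this child. Given that the observer continues, the rank within the child is exactly uniform. The referee stops the observer with probability at most
\[
N\sum_y|\pi(y+1)-\pi(y)|=2N\max\pi\le\frac{2\sqrt{8D}}N .
\]
In both cases the observer has learned nothing about the unexposed coins in the subtree of the child, so the invariant is maintained. The total probability of giving up is at most $R(1+2\sqrt{8D})/m=o(1)$.

Call a step \emph{regular} if at most $M/10$ noise objects of $v$ are exposed at its start. By~(i), a section that is not rich has more than $M/(4D)$ of them exposed. So in a regular step at least $0.6D$ sections are rich. Given the past, the answer then lies in a rich section with probability at least $0.6DMN/(DMN+M)\ge1/2$.

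Suppose that (ii) holds and the observer reaches a leaf with $\tau\le T$. Then all $R$ steps were regular, and at most $T/\Delta\le48CD\le R/4$ of them met a rich section. By comparison with $R$ fair coin flips, this has probability $o(1)$. Thus, with probability $1-o(1)$, the observer reaches a leaf with $\tau>T$. By the invariant, each of the $m\ge2$ objects of that leaf is the answer for some input with the same execution up to time $T$. An algorithm that is always correct cannot have finished by then. Its average running time is at least $T/2=\Omega(m\min(\beta,\lambda))$.
\end{proof}

\section{Conclusions}

The expected time of comparison-based selection in the single-ported model is now known up to a constant factor, for all input sizes and all $1\le\beta\le\alpha$. Logarithmic latency and logarithmic volume can be achieved together, and flexible output sizes are not needed for this. The constants in Section~\ref{ss:pipeline} were chosen to keep the proofs short and are far too large for an implementation.

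Some questions remain. For sorted input, Theorems~\ref{thm:sorted} and~\ref{thm:latency} match when $\alpha=\Omega(\log\log p)$. For smaller $\alpha$ they differ by a factor of up to $\log\log p$, which is caused by the local binary searches. The lower bounds do not cover algorithms that inspect the bits of the objects, and the latency bound does not cover networks that arbitrate between competing senders. Finally, the thinning step relies on random offsets, and we leave the deterministic complexity open.

\end{document}
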